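\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\sS}{\mathsf S}
\newcommand{\mean}{\mathfrak m}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\st}{\operatorname{st}}
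\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Pair fluctuations, cut-and-project structure and periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an ergodic point process on $\R^d$ whose pair counts in a ball of
radius $R$ have variance $o(R^d)$, uniformly or on average over separations at
most $4R$, is a cut-and-project process with a Borel window.  Neither uniform
discreteness nor pure point diffraction is assumed.  Already in dimension one,
the averaged statement fails if only separations $o(R)$ are tested.

If the pair spectra give mass $o(\varepsilon^{2d})$ to the ball of radius
$\varepsilon$, uniformly in the separation, then the process is periodic.  This
rate is optimal in every dimension.  In particular, a point process which is
$k$-stealthy for a single $k\geq2$ is periodic, which answers a question of
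Bj\"orklund.  It follows that the body-centred cubic lattice has the largest
pair stealth radius among all point processes of given intensity on $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $\Lambda$ be a random locally finite subset of $\R^d$, let
$p=\sum_{x\in\Lambda}\delta_x$, and let $\mu$ be the law of $p$.  Throughout the
paper, a \emph{point process} is such a law which is translation invariant and
ergodic, has intensity $\rho>0$, and satisfies $\E\,p(K)^4<\infty$ for compact
$K$.  It is \emph{periodic} if it is the uniform measure on the translates of
one set with a full-rank lattice of periods.  We write $B_R$ for the closed
ball of radius $R$ about the origin and
$\widehat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}\,dx$.

A point process is \emph{hyperuniform} if $\Var p(B_R)=o(R^d)$ \cite{TS03}.
Bj\"orklund \cite{Bjo26c} extended this notion from points to patterns.  For
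$\mathbf x\in(\R^d)^k$, let $\bar{\mathbf x}$ be the barycentre and let
$[\mathbf x]$ be the \emph{shape}, that is, the class of $\mathbf x$ modulo
translations and permutations.  For a continuous compactly supported function
$\varphi$ of the shape, put
\[
  T_k[f,\varphi]:=\sum_{\mathbf x\in\Lambda^k}f(\bar{\mathbf x})\,\varphi([\mathbf x]).
\]
If $p$ has local moments of order $2k$, there is a positive measure
$\sigma^{(k)}_\varphi$ such that
\begin{equation}\label{eq:bartlett}
  \Var T_k[f,\varphi]=\int|\widehat f|^2\,d\sigma^{(k)}_\varphi
\end{equation}
whenever $f\in C_c^\infty(\R^d)$ or $f=\chi_{B_R}$; see
\cite[Section~2]{Bjo26c}.  Such a process is \emph{$k$-hyperuniform} if
$\Var T_k[\chi_{B_R},\varphi]=o(R^d)$ for each $\varphi$.  It is
\emph{$k$-stealthy} if there is $\varepsilon>0$ with
$\sigma^{(k)}_\varphi(B_\varepsilon)=0$ for all $\varphi$.

Our subject is the amount of order which conditions of this kind impose.  Two
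extremes are understood.  On the one hand, a weakly mixing process can be
hyperuniform up to any prescribed order \cite[Theorem~5.1]{Bjo26c}.  On the
other hand, a uniformly discrete process which is $k$-stealthy for all $k$, with
the same $\varepsilon$, is periodic \cite[Proposition~8.1]{Bjo26c}.  Whether
$\varepsilon$ may depend on $k$ was left open, even for $d=1$
\cite[Remark~8.7]{Bjo26c}.  We show that pairs alone detect both
quasicrystalline and crystalline order, once their separation is allowed to grow
with the region of observation.

\subsection{Pair counts}

A function on two-point shapes is an even function $u$ of the separation.  We
therefore write
\[
  T_2[f,u]=\sum_{x,y\in\Lambda}f\Big(\frac{x+y}2\Big)u(y-x),
  \qquad \sigma_u:=\sigma^{(2)}_u .
\]
For $1\leq S\leq\infty$, let $\cU_S$ be the set of even continuous functions
$u:\R^d\to[-1,1]$ which are supported in $(z+B_1)\cup(-z+B_1)$ for some
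$z\in\R^d$ with $|z|\leq S$.  A \emph{cutoff} is a bounded Borel function
$f\geq0$ with support in $B_1$ and integral one, and $f_R(x):=f(x/R)$.  Set
\[
  V_f(R,S):=\sup_{u\in\cU_S}\Var T_2[f_R,u],
  \qquad
  \sS(\varepsilon):=\sup_{u\in\cU_\infty}\sigma_u(B_\varepsilon).
\]
We call $\mu$ \emph{uniformly $2$-hyperuniform} if $V_f(R,4R)=o(R^d)$ for the
\emph{ball cutoff} $f=\chi_{B_1}/\Vol(B_1)$.

There is also an averaged version of this condition.  For $h\in\R^d$, let $c(h)$
be the intensity of $\Lambda\cap(\Lambda-h)$, and put
\begin{equation}\label{eq:pair-counts}
  N_R(h):=\sum_{x\in\Lambda\cap(\Lambda-h)}f_R(x+h/2),
  \qquad
  \cE_f(R,S):=\E\sum_{h\in B_S}\big(N_R(h)-c(h)R^d\big)^2 .
\end{equation}
Only countably many terms of the last sum are nonzero.  Thus $\cE_f$ is the
mean square error of the empirical pair counts.  For a Poisson process,
$\cE_f(R,S)\asymp R^dS^d$.  For every process, $\cE_f(R,S)\leq C_dS^dV_f(R,S)$
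by Lemma~\ref{lem:comparison}.

\subsection{Main results}

A \emph{cut-and-project scheme} consists of a locally compact second countable
abelian group $H$ and a lattice $\Gamma<\R^d\times H$ which projects injectively
to $\R^d$ and densely to $H$.  Write $\gamma=(\gamma_V,\gamma_H)$ for its
elements.  Let $W\subset H$ be a Borel set of finite positive Haar measure.  The
\emph{cut-and-project process} $\mu_W$ is the law of
\begin{equation}\label{eq:cap}
  p_W:=\sum_{\gamma\in\Gamma}\chi_W(\gamma_H+t)\,\delta_{\gamma_V+v},
\end{equation}
where $(v,t)$ is Haar distributed on $(\R^d\times H)/\Gamma$.

\begin{maintheorem}[Cut-and-project structure]
\label{thm:structure}
Every uniformly $2$-hyperuniform point process on $\R^d$ is a cut-and-project
process.  The same conclusion holds if $\cE_f(R,4R)=o(R^{2d})$ for one
cutoff $f$.
\end{maintheorem}

In particular, such a process has pure point dynamical spectrum and zero
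entropy.  Passing to a compact subset of $W$ shows that, after deleting an
arbitrarily small proportion of the points, the difference set is uniformly
discrete.  Read in the other direction, the theorem says that any process with
some continuous diffraction has pair fluctuations of at least Poisson size along
a sequence of radii.  This holds however strongly its density fluctuations are
suppressed.

The proof also characterizes cut-and-project processes by their
autocorrelation.  A process is of this form if and only if its autocorrelation
measure and the Fourier transform of $\sum_hc(h)^2\delta_h$ are both purely
atomic; see Theorem~\ref{thm:criterion}.

\begin{maintheorem}[Periodicity]
\label{thm:periodicity}
For a point process $\mu$ on $\R^d$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu$ is periodic.
\item $\mu$ is $k$-stealthy for some $k\geq2$.
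\item $\sS(\varepsilon)=o(\varepsilon^{2d})$ as $\varepsilon\to0$.
\item $\cE_f(R,4R)\to0$ as $R\to\infty$ for some cutoff $f$.
\end{enumerate}
\end{maintheorem}

The implication (ii)$\Rightarrow$(i) answers the question in
\cite[Remark~8.7]{Bjo26c}.  It does so in every dimension, from one order, and
without uniform discreteness.  By (iii), a polynomial rate can replace the gap.

\begin{maintheorem}[Sharpness]
\label{thm:sharpness}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $d\geq1$ there is a nonperiodic Delone point process on $\R^d$
with $\sS(\varepsilon)=O(\varepsilon^{2d})$.  It is uniformly $2$-hyperuniform.
\item There is a Delone point process on $\R$ which is not a cut-and-project
process and which satisfies, for the ball cutoff,
\[
  \cE_f(R,S)\leq CS^2\log^2(2R/S),\qquad 1\leq S\leq R .
\]
In particular, $\cE_f(R,S)=o(RS)$ whenever $S=o(R)$.
\end{enumerate}
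\end{maintheorem}

We give two applications.  Corollary~\ref{cor:summable} removes the uniformity
in $u$ from the hypotheses when summable pair potentials are admitted as test
functions and a power saving is assumed.  Corollary~\ref{cor:packing} bounds the
gap at each order $k\geq2$ in terms of the sphere-packing density and determines
the case of equality.

\subsection{Related work and questions}

Meyer \cite{Mey72} obtained cut-and-project schemes from a geometric condition
on $\Lambda-\Lambda$.  Baake and Moody \cite{BM04} constructed the internal
group from the autocorrelation, assuming a uniformly discrete set of differences
and relatively dense sets of almost periods.  Theorem~\ref{thm:structure}
assumes only a variance bound.  Its converse is false, since cut-and-project
processes need not even be hyperuniform \cite{BH24}.

Nothing similar holds at first order.  For $d\geq2$, every essentially free
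ergodic action has Delone realizations whose first-order spectrum vanishes at
the origin to any prescribed polynomial order \cite{Bjo26b}.  Lattice-induced
actions have stealthy realizations \cite{Bjo26a}.  Even a locally finite
spectrum permits nonperiodic examples \cite{KS20}, and these have recently been
classified \cite{AK26,Wei26}.  Lev and Olevskii \cite{LO17} derived periodic
structure from uniformly discrete diffraction.  A gap at order two separates the
Bragg peaks, so the implication (ii)$\Rightarrow$(i) is close in spirit to their
work.  The hypothesis of Theorem~\ref{thm:structure} and conditions (iii) and
(iv), in contrast, make no assumption on the support of any spectrum.

Our proof counts parallelograms in $\Lambda$ in two ways, which exchanges the
separation of a pair with its position.  This is the symmetry of the $U^2$ norm
\cite{Gow01}.  It also underlies the classical bounds on regions where a radar
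ambiguity function can vanish \cite{PH65}.  Summed over scales, it shows that a
large sample has a positive proportion of the maximal number of additive
quadruples.  We then intersect two independent copies of the process, as in the
intersection spaces of Bj\"orklund, Hartnick and Karasik \cite{BHK21}.  The
internal group is found as a Borel subgroup of the Kronecker factor and is
topologized by Mackey's theorem \cite{Mac57}.

We leave three questions open.  Which rates in Theorem~\ref{thm:structure}, if
any, force a compact window with null boundary?  How far can condition (iv) of
Theorem~\ref{thm:periodicity} be relaxed?  Does
Theorem~\ref{thm:sharpness}(ii) have an analogue for $d\geq2$?

\section{Pair counts and parallelograms}
\label{sec:pairs}

Put $D:=[0,1)^d$.  The \emph{autocorrelation} of $\mu$ is the even locally
finite measure
\[
  \kappa(A):=\E\int_Dp(x+A)\,dp(x).
\]
Its atoms are $\kappa(\{h\})=c(h)$, and $c(0)=\rho$.  The continuous part of a
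measure $\nu$ is denoted by $\nu_{\mathrm c}$.

\subsection{Comparison of the variances}

\begin{lemma}\label{lem:comparison}
For every cutoff $f$, all $R>0$, $1\leq S<\infty$ and $h\in\R^d$,
\[
  \cE_f(R,S)\leq C_dS^dV_f(R,S),
  \qquad
  \Var N_R(h)\leq V_f(R,\infty).
\]
\end{lemma}

\begin{proof}
Partition $B_S$ into $O(S^d)$ Borel sets $A$ of diameter at most $1/2$, each of
which is either $\{0\}$ or disjoint from $-A$.  Fix one of them.  Let $u$ be an
even Borel function with $|u|\leq1$ which vanishes outside $A\cup-A$.  By
Lusin's theorem, $u$ is the $\kappa$-almost everywhere limit of functions
$u_n\in\cU_S$.  Then $T_2[f_R,u_n]\to T_2[f_R,u]$ almost surely, with a majorant
$\|f\|_\infty p(K)^2\in L^2$.  Hence $\Var T_2[f_R,u]\leq V_f(R,S)$.

Consider the random signed measure $Z:=\sum_hN_R(h)\delta_h-R^d\kappa$.  It is
even, and $Z(u)=T_2[f_R,u]-\E T_2[f_R,u]$.  Given a finite Borel partition of
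$A$, let $u$ take independent random signs on the sets $C\cup-C$, where $C$ runs
over the cells.  Averaging over the signs gives
\[
  \E\sum_CZ(C)^2\leq V_f(R,S).
\]
Along refining partitions with mesh tending to zero, $\sum_CZ(C)^2$ converges to
$\sum_{h\in A}Z(\{h\})^2$.  Fatou's lemma and summation over $A$ prove the first
inequality.  The choice $A=\{h\}$ proves the second.
\end{proof}

\begin{lemma}\label{lem:spectral-to-variance}
Suppose that $\sS(\varepsilon)=o(\varepsilon^\alpha)$ with $\alpha\geq d$.  Then
$V_f(R,\infty)=o(R^{2d-\alpha})$ for every smooth cutoff.  If $\alpha=d$, this
also holds for the ball cutoff.
\end{lemma}

\begin{proof}
Choose $g\in C_c^\infty(B_1)$ with $|\widehat g|\geq1$ on $B_1$, and put
$g_\xi(x):=e^{2\pi i\xi\cdot x}g(x)$.  If $u\in\cU_\infty$ is supported near
$\pm z$, then
\[
  |T_2[g_\xi,u]|\leq2\|g\|_\infty\,p(z/2+B_2)\,p(-z/2+B_2).
\]
The right-hand side is bounded in $L^2$ independently of $z$.  By
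\eqref{eq:bartlett}, $\sigma_u(\xi+B_1)$ is bounded independently of $u$ and
$\xi$.  Thus $\sS(r)=O(r^d)$ for $r\geq1$, and so $\sS(r)\leq Cr^\alpha$ for all
$r>0$.

In both cases, $|\widehat f(\xi)|^2\leq C(1+|\xi|)^{-\alpha-1}$.  A dyadic
decomposition of \eqref{eq:bartlett} gives
\[
  V_f(R,\infty)\leq CR^{2d-\alpha}\sum_{j\geq0}2^{-j}\,
  \frac{\sS(2^j/R)}{(2^j/R)^\alpha}.
\]
The sum tends to zero by dominated convergence.
\end{proof}

\subsection{Positive definite weights}

Let $\cP$ be the set of functions $a:\R^d\to\R$ which are positive definite on
the discrete group $\R^d$ and satisfy $\sup_z\sum_{h\in z+D}|a(h)|<\infty$.  By
the Schur product theorem, $\cP$ is closed under multiplication.  For a cutoff
$f$, put $\tilde f(x):=\overline{f(-x)}$ and
\[
  w:=f*\tilde f,\qquad w_R:=R^{-d}w(\cdot/R),\qquad
  q_a(R):=\sum_hw_R(h)a(h).
\]
The function $w$ is an even continuous probability density with support in
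$B_2$, and $\|w\|_\infty=w(0)>0$.

\begin{lemma}\label{lem:positive-definite}
For $a\in\cP$, the Fourier transform $\tau_a$ of $\sum_ha(h)\delta_h$ is a
positive measure.  For every cutoff,
\begin{equation}\label{eq:q-spectral}
  q_a(R)=\int|\widehat f(R\xi)|^2\,d\tau_a(\xi),
  \qquad
  \mean(a):=\lim_{R\to\infty}q_a(R)=\tau_a(\{0\}).
\end{equation}
If $a\geq0$ and $\mean(a)=0$, then $\tau_a$ has no atoms.
\end{lemma}

\begin{proof}
For $g\in C_c^\infty(\R^d)$, the function $a\cdot(g*\tilde g)$ is summable and
positive definite on a discrete abelian group, so its sum is nonnegative.  By
the Bochner--Schwartz theorem, $\tau_a$ is a positive tempered measure.  This
gives the first identity for smooth $f$.  For general $f$, convolve with a
compactly supported smooth approximate identity.  Then $w$ is approximated
uniformly, and $|\widehat f|^2$ is approximated pointwise from below.

For $g\in C_c^\infty(\R^d)$, dominated convergence on the Fourier side gives
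\[
  R^{-d}\sum_hg(h/R)e^{-2\pi i\xi\cdot h}a(h)\longrightarrow
  \tau_a(\{\xi\})\int g .
\]
The uniform local summability of $a$ extends this to $g\in C_c(\R^d)$.  Taking
$g=w$ proves the second identity.  It also shows that
$\tau_a(\{\xi\})\leq\mean(a)$ when $a\geq0$.
\end{proof}

A \emph{stationary weight} is a random real function $z$ with countable support
such that $\sum_xz(x)\delta_x$ is a stationary signed random measure whose total
variation has local second moments.  Put
\[
  c_z(h):=\E\sum_{x\in D}z(x)z(x+h).
\]
Then $c_z\in\cP$.  Indeed, the summability condition follows from the
Cauchy--Schwarz inequality, and
\[
  \sum_{i,j}b_i\overline{b_j}\,c_z(h_i-h_j)
  =\E\sum_{x\in D}\Big|\sum_ib_iz(x+h_i)\Big|^2\geq0 .
\]
The weight $z=\chi_\Lambda$ gives $c\in\cP$.  From now on,
\[
  \tau:=\tau_{c^2},\qquad q:=q_{c^2}.
\]

\subsection{The parallelogram inequality}

\begin{proposition}\label{prop:parallelogram}
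For every cutoff $f$ and every $R>0$,
\begin{equation}\label{eq:parallelogram}
  \int_{\xi\neq0}|\widehat f(R\xi)|^2\,d\tau(\xi)
  \leq2^{-d}w(0)\sum_{j\geq0}\frac{\cE_f(2^jR,2^{j+2}R)}{(2^jR)^{3d}} .
\end{equation}
\end{proposition}

\begin{proof}
Define a locally finite measure on $\R^d\times\R^d$ by
\[
  \Pi(A):=\E\sum_{x\in\Lambda\cap D}
  \#\{(h,t)\in A:\ x+h,\ x+t,\ x+h+t\in\Lambda\}.
\]
It is invariant under $(h,t)\mapsto(t,h)$.  The square $N_R(h)^2$ is a sum over
two pairs $(x,x+h)$ and $(x+t,x+t+h)$.  Moreover,
\[
  \int f_R(x+h/2)f_R(x+t+h/2)\,dx=R^{2d}w_R(t).
\]
Stationarity therefore gives, for all $R,R'>0$,
\[
  R^{-2d}\,\E\sum_hw_{R'}(h)N_R(h)^2
  =\int w_{R'}(h)w_R(t)\,d\Pi(h,t)=:I(R,R').
\]
By the symmetry of $\Pi$, we have $I(R,R')=I(R',R)$.  Since $\E N_R(h)=c(h)R^d$
and $c$ has countable support,
\begin{equation}\label{eq:I-minus-q}
  I(R,R')-q(R')=R^{-2d}\,\E\sum_hw_{R'}(h)\big(N_R(h)-c(h)R^d\big)^2\geq0 .
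\end{equation}
Apply \eqref{eq:I-minus-q} to $(2R,R)$ and then to $(R,2R)$.  As $w_{2R}$ is
supported in $B_{4R}$, this yields
\[
  q(R)\leq I(2R,R)=I(R,2R)\leq q(2R)+2^{-d}w(0)R^{-3d}\cE_f(R,4R).
\]
Sum over the scales $2^jR$.  By \eqref{eq:q-spectral}, the left-hand side of
\eqref{eq:parallelogram} equals $q(R)-\lim_jq(2^jR)$.
\end{proof}

\section{Cut-and-project structure}
\label{sec:structure}

\begin{theorem}[Autocorrelation criterion]\label{thm:criterion}
For a point process $\mu$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu$ is a cut-and-project process.
\item The measures $\kappa$ and $\tau$ are purely atomic.
\item $\kappa_{\mathrm c}(B_R)=o(R^d)$, and for some cutoff $f$,
\begin{equation}\label{eq:criterion}
  \liminf_{R\to\infty}R^d\int|\widehat f(R\xi)|^2\,d\tau_{\mathrm c}(\xi)=0 .
\end{equation}
\end{enumerate}
\end{theorem}

The implication (b)$\Rightarrow$(c) is trivial.  We first prove
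(a)$\Rightarrow$(b).  The three subsections after that prove
(c)$\Rightarrow$(a).

\subsection{The spectrum of a cut-and-project process}

Normalize the Haar measure $m_H$ so that $\Gamma$ has covolume one.  Give
$\widehat H$, written additively, the Plancherel measure.  The annihilator
$\Gamma^\perp<\R^d\times\widehat H$ is then a lattice of covolume one.  Since
$\Gamma$ projects densely to $H$, every nonzero $(\xi,\eta)\in\Gamma^\perp$ has
$\xi\neq0$.

\begin{lemma}\label{lem:cap-spectrum}
If $\mu=\mu_W$, then $\kappa$ is purely atomic and
\[
  \tau=\sum_{(\xi,\eta)\in\Gamma^\perp}\Theta(\eta)\,\delta_\xi,
  \qquad
  \Theta(\eta):=\int_{\widehat H}|\widehat\chi_W(\zeta)|^2\,
  |\widehat\chi_W(\zeta+\eta)|^2\,d\zeta .
\]
\end{lemma}

\begin{proof}
For $t\in H$, put $W_t:=W\cap(W-t)$ and $b(t):=m_H(W_t)$.  The measure $\kappa$
is carried by the countable set of all $\gamma_V$, and
$c(\gamma_V)=b(\gamma_H)$.  For $g\in C_c^\infty(\R^d)$, compute
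$\E|p_{W_t}(g)|^2$ once by unfolding and once by Parseval's identity on
$(\R^d\times H)/\Gamma$.  This gives
\begin{equation}\label{eq:cap-parseval}
  \sum_{\gamma\in\Gamma}(g*\tilde g)(\gamma_V)\,m_H\big(W_t\cap(W_t-\gamma_H)\big)
  =\sum_{(\xi,\eta)\in\Gamma^\perp}|\widehat g(\xi)|^2|\widehat\chi_{W_t}(\eta)|^2 .
\end{equation}
By Fubini's theorem, $\int_Hm_H(W_t\cap(W_t-s))\,dt=b(s)^2$.  Taking Fourier
transforms in $s$ gives $\int_H|\widehat\chi_{W_t}(\eta)|^2\,dt=\Theta(\eta)$.
The lemma follows by integrating \eqref{eq:cap-parseval} over $t$.
\end{proof}

\subsection{The group of differences}

Let $L<\R^d$ be the countable group generated by $\{h:c(h)>0\}$.

\begin{lemma}\label{lem:coset}
If $\kappa_{\mathrm c}(B_R)=o(R^d)$, then $\Lambda-\Lambda\subset L$ almost
surely.
\end{lemma}

\begin{proof}
Fix $r>0$, and let $A$ be the event that $\Lambda\cap B_r$ contains two points
which are incongruent modulo $L$.  On $A$, every $y\in\Lambda$ is incongruent to
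at least one of them.  Hence
\[
  \E\big[\chi_A\,p(B_R)\big]
  \leq\E\sum_{x\in\Lambda\cap B_r}\#\{y\in\Lambda\cap B_R:y-x\notin L\}
  \leq\Vol(B_r)\,\kappa_{\mathrm c}(B_{R+r}).
\]
Divide by $\Vol(B_R)$ and let $R\to\infty$.  The ergodic theorem gives
$\rho\,\mu(A)=0$.
\end{proof}

\subsection{The Kronecker factor}

Let $\pi$ be the factor map onto the Kronecker factor of $\mu$.  Thus $G$ is a
compact metrizable abelian group, $\iota:\R^d\to G$ is a continuous homomorphism
with dense image, $\pi(p)$ is Haar distributed on $G$, and
$\pi(p(\cdot+x))=\pi(p)+\iota x$.  We use the classical fact that the invariant
$\sigma$-algebra of the diagonal action on $\mu\otimes\mu$ is generated by
$\pi(p')-\pi(p)$.

Let $\bar p_\theta:=\E[\,p\mid\pi(p)=\theta\,]$, a Radon measure on $\R^d$.  An
almost everywhere equivariant Borel map agrees almost everywhere with one which
is strictly equivariant on an invariant conull Borel set
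\cite[Proposition~B.5]{Zim84}.  We choose such versions of $\pi$ and $\bar p$,
and put $\bar p_\theta=0$ on the exceptional set.  Then
$\bar p_{\theta+\iota x}=\bar p_\theta(\cdot+x)$ for all $\theta$ and $x$.

The atoms $z_\theta(x):=\bar p_\theta(\{x\})$ form a stationary weight.  Let
$c_1\in\cP$ be its correlation function.  Conditioning on $\pi(p)$ gives
\[
  \E\sum_{x\in D}\chi_\Lambda(x)\,z_{\pi(p)}(x+h)
  =\int_G\int_Dz_\theta(x+h)\,d\bar p_\theta(x)\,d\theta=c_1(h),
\]
because the integrand has countable support in $x$.  It follows that
$c_2:=c-c_1$ is the correlation function of the stationary weight
$\chi_\Lambda-z_{\pi(p)}$.  In particular, $c_2\in\cP$.

For $g\in G$, define a locally finite measure on $\R^d$ by
\[
  \beta_g(A):=\int_G\int_D\bar p_{\theta+g}(x+A)\,d\bar p_\theta(x)\,d\theta .
\]
Its atoms are
\begin{equation}\label{eq:beta-atoms}
  \beta_g(\{s\})=\int_G\sum_{x\in D}z_\theta(x)\,z_{\theta+g}(x+s)\,d\theta .
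\end{equation}

\begin{lemma}\label{lem:kronecker}
For every point process,
\[
  \mean(c^2)=J:=\int_G\sum_{s\in D}\beta_g(\{s\})^2\,dg,
  \qquad
  \mean(c_2^2)=0 .
\]
\end{lemma}

\begin{proof}
\step{Two independent copies.}
The means do not depend on the cutoff, so we use the ball cutoff.  Let $z\geq0$
be a stationary weight, let $z'$ be an independent copy, and put
\[
  Y_R(s):=\frac1{\Vol(B_R)}\sum_{x\in B_R}z(x)z'(x+s).
\]
Expand the square as a sum over $x$ and $x+h$.  For fixed $x$ and $h$, the
expectation of $\sum_{s\in D}z'(x+s)z'(x+h+s)$ is $c_z(h)$.  Taking the
expectation over $z$ afterwards gives
\begin{equation}\label{eq:two-copies}
  \E\sum_{s\in D}Y_R(s)^2=\sum_hw_R(h)\,c_z(h)^2 .
\end{equation}

\step{The upper bound.}
Take $z=\chi_\Lambda$ and fix a finite Borel partition of $D$.  For a cell $C$,
\[
  \sum_{s\in C}Y_R(s)=\frac1{\Vol(B_R)}\int_{B_R}p'(x+C)\,dp(x).
\]
By the mean ergodic theorem for the diagonal action, this converges in
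$L^2(\mu\otimes\mu)$.  The limit is the conditional expectation of
$\int_Dp'(x+C)\,dp(x)$ given $g=\pi(p')-\pi(p)$.  Conditioning first on the pair
$(\pi(p),\pi(p'))$ identifies it with $\beta_g(C)$.  Since $Y_R\geq0$,
\eqref{eq:two-copies} yields
\[
  \mean(c^2)\leq\int_G\sum_C\beta_g(C)^2\,dg<\infty .
\]
Along refining partitions with mesh tending to zero, the right-hand side
decreases to $J$.  Hence $\mean(c^2)\leq J$.

\step{The lower bound.}
Take $z=z_\theta$ and $z'=z_{\theta+g}$, where $\theta$ and $g$ are independent
and Haar distributed.  For fixed $g$ and $s$, the mean of $Y_R(s)$ over $\theta$
is $\beta_g(\{s\})$, by \eqref{eq:beta-atoms} and stationarity.  Keep only the
countably many atoms $s$ of $\beta_g$ in \eqref{eq:two-copies}, and apply
Jensen's inequality in $\theta$.  This gives $J\leq\mean(c_1^2)$.

Finally,
\[
  \mean(c^2)=\mean(c_1^2)+2\mean(c_1c_2)+\mean(c_2^2),
\]
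and all three terms are nonnegative by Lemma~\ref{lem:positive-definite}.
Together with $\mean(c^2)\leq J\leq\mean(c_1^2)$, this proves both assertions.
\end{proof}

\begin{lemma}\label{lem:pure-point}
If \eqref{eq:criterion} holds, then $p=\bar p_{\pi(p)}$ almost surely, and
$J>0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:positive-definite} and~\ref{lem:kronecker}, the measure
$\tau_{c_2^2}$ has no atoms.  Since $c^2-c_2^2=c_1^2+2c_1c_2$ belongs to $\cP$,
we have $\tau_{c_2^2}\leq\tau$, and hence $\tau_{c_2^2}\leq\tau_{\mathrm c}$.
Keeping only the term $h=0$ in $q_{c_2^2}(R)$ gives
\begin{equation}\label{eq:defect}
  \int|\widehat f(R\xi)|^2\,d\tau_{\mathrm c}(\xi)
  \geq q_{c_2^2}(R)\geq w(0)\,c_2(0)^2R^{-d}.
\end{equation}
Thus \eqref{eq:criterion} forces $c_2(0)=0$.  This means that
$\chi_\Lambda=z_{\pi(p)}$ almost surely.  So $p$ is a function of $\pi(p)$ and
equals its conditional expectation.

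If $J=\mean(c^2)$ were zero, Lemma~\ref{lem:positive-definite} would give
$\tau=\tau_{\mathrm c}$.  The bound $q(R)\geq w(0)\rho^2R^{-d}$ would then
contradict \eqref{eq:criterion}.
\end{proof}

\subsection{The internal group}

We use three facts from descriptive set theory.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item A countable-to-one Borel map between standard Borel spaces has Borel
image, and its domain is a countable union of Borel sets on which it is
injective (Lusin--Novikov; \cite[Theorem~18.10]{Kec95}).
\item A standard Borel group with a nonzero $\sigma$-finite invariant measure
has a locally compact second countable group topology which generates its Borel
structure \cite[Theorem~7.1]{Mac57}.
\item A Borel homomorphism between Polish groups is continuous
\cite[Theorem~9.10]{Kec95}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:cap-spectrum}, only (c)$\Rightarrow$(a) remains.  Assume (c).
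By Lemmas~\ref{lem:coset} and~\ref{lem:pure-point}, there is an invariant conull
Borel set of $\theta\in G$ on which $\bar p_\theta$ is the counting measure of a
nonempty set $\Lambda_\theta$ contained in one coset of $L$.  Put
$\Lambda_\theta=\varnothing$ for the other $\theta$.  Then
$\Lambda_{\theta+\iota x}=\Lambda_\theta-x$, and $\Lambda_\theta$ has law $\mu$.

\step{A Borel subgroup.}
Define
\[
  H:=\{g\in G:\ \Lambda_{\theta+g}-\Lambda_\theta\subset L
  \text{ for almost every }\theta\}.
\]
This set is Borel by Fubini's theorem.  It is a subgroup because almost every
$\Lambda_\theta$ is a nonempty subset of one coset of $L$.  Also, $\iota x\in H$
if and only if $x\in L$.

For fixed $g$, the event $\Lambda_{\theta+g}-\Lambda_\theta\subset L$ is
invariant under $\iota(\R^d)$, so it has probability zero or one.  If
$\beta_g(\{s\})>0$, then by \eqref{eq:beta-atoms} the sets $\Lambda_\theta$ and
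$\Lambda_{\theta+g+\iota s}$ meet with positive probability.  When they meet,
they lie in the same coset of $L$.  Hence $g+\iota s\in H$.

Consider the Borel homomorphism
\[
  \Phi:\R^d\times H\to G,\qquad\Phi(v,t):=t-\iota v .
\]
Its kernel is the countable group $\Gamma:=\{(l,\iota l):l\in L\}$.  By (F1),
its image is a Borel subgroup of $G$.  The image has positive Haar measure
because $J>0$, so it is open by the Steinhaus theorem.  It contains the dense
subgroup $\iota(\R^d)$.  Therefore $\Phi$ is onto.

\step{The topology.}
The formula
\[
  A\longmapsto\int_G\#\big(A\cap\Phi^{-1}(\theta)\big)\,d\theta
\]
defines a nonzero invariant measure on $\R^d\times H$, which is $\sigma$-finite
by (F1).  Give $\R^d\times H$ the topology provided by (F2).  By (F3), the map
$\Phi$, the projection onto $\R^d$ and the inclusion of $\R^d$ are continuous.
Thus $H$ is a closed subgroup, hence locally compact and second countable, and
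the topology is the product topology.

The group $\Gamma$ is closed and countable, hence discrete.  By the open mapping
theorem, $\Phi$ identifies $(\R^d\times H)/\Gamma$ with the compact group $G$.
So $\Gamma$ is a lattice, and it clearly projects injectively to $\R^d$.  Since
$\Phi$ is open, the set $\Phi^{-1}(\iota(\R^d))=\R^d\times\iota(L)$ is dense.
Thus $\Gamma$ projects densely to $H$.

\step{The window.}
Let $g\in G$, and choose $s$ with $g+\iota s\in H$.  For almost every $\theta$
we have $\Lambda_{\theta+g}-\Lambda_\theta\subset s+L$, and therefore
\begin{equation}\label{eq:in-H}
  g+\iota(y-x)\in H
  \qquad\text{for all }x\in\Lambda_\theta,\ y\in\Lambda_{\theta+g}.
\end{equation}
Condition \eqref{eq:in-H} is Borel in $(g,\theta)$.  By Fubini's theorem, there
is $\theta_0$ with $\Lambda_{\theta_0}\neq\varnothing$ for which it holds for
almost every $g$.  Pick $x_0\in\Lambda_{\theta_0}$ and put
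$\theta_1:=\theta_0+\iota x_0$.  Then, for almost every $\theta$,
\begin{equation}\label{eq:recentred}
  \theta-\theta_1+\iota y\in H\qquad\text{for all }y\in\Lambda_\theta .
\end{equation}

Define the Borel set $W:=\{t\in H:0\in\Lambda_{\theta_1+t}\}$.  Let $\theta$
satisfy \eqref{eq:recentred}, and write $\theta=\theta_1+\Phi(v,t)$.  Then
$y\in\Lambda_\theta$ if and only if $t+\iota(y-v)\in W$.  This happens exactly
when $y=v+l$ with $l\in L$ and $t+\iota l\in W$.  Hence $\Lambda_\theta$ is the
configuration \eqref{eq:cap}, and $(v,t)$ is Haar distributed modulo $\Gamma$.
Comparing intensities gives $m_H(W)=\rho\in(0,\infty)$.  Thus $\mu=\mu_W$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:comparison}, we may assume that $\cE_f(R,4R)=o(R^{2d})$.  In
\eqref{eq:pair-counts}, keep only the $h$ with $c(h)=0$, and keep only the
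diagonal terms of $N_R(h)^2$.  This gives
\[
  \cE_f(R,4R)\geq R^d\|f\|_2^2\,\kappa_{\mathrm c}(B_{4R}),
\]
so $\kappa_{\mathrm c}(B_R)=o(R^d)$.  The right-hand side of
\eqref{eq:parallelogram} is $o(R^{-d})$, which gives \eqref{eq:criterion}.  Now
apply Theorem~\ref{thm:criterion}.
\end{proof}

\begin{remark}
Inequalities \eqref{eq:parallelogram} and \eqref{eq:defect} hold for every point
process and every cutoff.  Together they give
\[
  \limsup_{R\to\infty}R^{-2d}\cE_f(R,4R)\geq(2^d-1)\,c_2(0)^2 .
\]
If $\mu$ is weakly mixing, then $G$ is trivial and $c_2(0)=\rho$.
\end{remark}

\section{Stealthiness and periodicity}
\label{sec:periodicity}

\subsection{Reduction to pairs}

\begin{lemma}\label{lem:k-to-two}
Let $k\geq2$.  If $\sigma^{(k)}_\varphi(B_\varepsilon)=0$ for all $\varphi$,
then $\sigma_u(B_\varepsilon)=0$ for all even $u\in C_c(\R^d)$.
\end{lemma}

\begin{proof}
We may assume that $k\geq3$.  Let $\mathcal H\subset L^2(\mu)$ be the closed
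subspace of functions whose spectral measure under translations vanishes on
$B_\varepsilon\setminus\{0\}$.  By hypothesis, $T_k[g,\varphi]\in\mathcal H$ for
all $g\in C_c^\infty(\R^d)$.  This property is preserved under bounded pointwise
limits of functions $\varphi$ with a common compact support.  It therefore holds
for every bounded Borel $\varphi$ with compact support.

The indicator of the shape $[(0,\ldots,0)]$ gives $p(g)\in\mathcal H$.  Since
$k\geq3$, the shape $[(0,\ldots,0,h)]$ determines $h$.  Hence, for every bounded
Borel set $C\subset\R^d\setminus\{0\}$ and every $b\in\R^d$,
\[
  \sum_{h\in C}u(h)\sum_{x\in\Lambda\cap(\Lambda-h)}g(x+h/k+b)\in\mathcal H .
\]
Partition $\operatorname{supp}u\setminus\{0\}$ into small cells $C$, choose
$h_C\in C$, and take $b=(1/2-1/k)h_C$.  Sum over the cells and add $u(0)p(g)$.
As the mesh tends to zero, the result converges in $L^2$ to $T_2[g,u]$.  Thus
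$T_2[g,u]\in\mathcal H$ for all $g$, and so
$\sigma_u(B_\varepsilon\setminus\{0\})=0$.  Ergodicity excludes an atom at the
origin.
\end{proof}

\subsection{Almost periods}

For a window $W$ and $t\in H$, put $\delta(t):=m_H\big(W\triangle(W+t)\big)$.

\begin{lemma}\label{lem:almost-periods}
Let $\mu=\mu_W$.  If the set $\{\delta(\gamma_H):\gamma\in\Gamma\}$ does not
contain arbitrarily small positive numbers, then $\mu$ is periodic.
\end{lemma}

\begin{proof}
The function $\delta$ is continuous and $\delta(0)=0$.  Hence there is a
neighbourhood $U$ of $0$ in $H$ such that $\delta(\gamma_H)=0$ whenever
$\gamma_H\in U$.  For each such $\gamma$, the vector $\gamma_V$ is almost surely
a period of $\Lambda$.  These vectors form a relatively dense set, because
$\R^d$ acts minimally on $(\R^d\times H)/\Gamma$.  In particular, they contain a
basis of a full-rank lattice $\Gamma_0$.  The translation action then factors
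through the compact group $\R^d/\Gamma_0$.  By ergodicity, $\mu$ is carried by
one orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodicity}]
Suppose that $\mu$ is periodic, with period lattice $\Gamma_0$.  All the
measures $\sigma^{(k)}_\varphi$ are then carried by $\Gamma_0^*\setminus\{0\}$,
which gives (ii).  There are $O(R^d)$ differences $h\in B_{4R}$.  Each set
$\Lambda\cap(\Lambda-h)$ is a union of boundedly many cosets of $\Gamma_0$.  For
a smooth cutoff, Poisson summation shows that $N_R(h)-c(h)R^d$ decays faster
than any power of $R$, uniformly in $h$ and $\Lambda$.  This gives (iv).
Lemma~\ref{lem:k-to-two} shows that (ii) implies (iii).

\step{Condition \textup{(iii)} implies \textup{(i)}.}
Fix a smooth cutoff.  By Lemma~\ref{lem:spectral-to-variance},
$V_f(R,\infty)\to0$.  Lemma~\ref{lem:comparison} and
Theorem~\ref{thm:structure} then give $\mu=\mu_W$.

Let $\gamma\in\Gamma$ satisfy $\lambda:=\delta(\gamma_H)/2>0$.  The set
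$\Lambda\setminus(\Lambda-\gamma_V)$ has intensity $\lambda$.  Let $X$ be the
sum of $f_R$ over its points.  Then $X$ is the difference of $N_R(0)$ and a
translate of $N_R(\gamma_V)$, so Lemma~\ref{lem:comparison} gives
$\Var X\leq4V_f(R,\infty)$.  Keeping the diagonal terms of $X^2$ gives
\[
  \Var X\geq\lambda R^d\|f\|_2^2-(\lambda R^d)^2 .
\]
Choose $R$ with $\lambda R^d=\|f\|_2^2/2$.  Then
$V_f(R,\infty)\geq\|f\|_2^4/16$.  This bounds $R$ from above, and hence
$\lambda$ from below, independently of $\gamma$.
Lemma~\ref{lem:almost-periods} applies.

\step{Condition \textup{(iv)} implies \textup{(i)}.}
Again $\mu=\mu_W$ by Theorem~\ref{thm:structure}.  The right-hand side of
\eqref{eq:parallelogram} is now $o(R^{-3d})$.  Since $\widehat f(0)=1$,
\begin{equation}\label{eq:three-d}
  \tau(B_\varepsilon\setminus\{0\})=o(\varepsilon^{3d}).
\end{equation}

For $r>0$, let $n(r)<\infty$ be the measure of
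$A_r:=\{\zeta\in\widehat H:|\widehat\chi_W(\zeta)|>r\}$.  We claim that
$r\,n(r)\to0$ as $r\to0$.  This is clear if $n$ is bounded, so assume that
$n(r)\to\infty$.  Choose $\varepsilon$ with $\Vol(B_{\varepsilon/2})\,n(r)=2$,
and put $F:=B_{\varepsilon/2}\times A_r$.  The $\Gamma^\perp$-periodization of
$\chi_F$ has mean $2$, so its mean square is at least $4$.  Writing $|\cdot|$
for Haar measure, this says that
\[
  \sum_{(\xi,\eta)\in\Gamma^\perp}\big|F\cap(F-(\xi,\eta))\big|\geq4 .
\]
The zero vector contributes $2$.  Consequently,
\[
  \sum_{(\xi,\eta)\in\Gamma^\perp,\ 0<|\xi|\leq\varepsilon}|A_r\cap(A_r-\eta)|
  \geq\frac2{\Vol(B_{\varepsilon/2})}=n(r).
\]
By Lemma~\ref{lem:cap-spectrum} and \eqref{eq:three-d},
\[
  r^4n(r)\leq\tau(B_\varepsilon\setminus\{0\})=o\big(n(r)^{-3}\big),
\]
which proves the claim.

Now let $t\in H$ and $\delta:=\delta(t)$.  The Fourier transform of
$\chi_W-\chi_{W+t}$ is bounded in modulus both by $\delta$ and by
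$2|\widehat\chi_W|$.  Plancherel's theorem gives
\[
  \delta\leq\int_{\widehat H}\min\{\delta,2|\widehat\chi_W|\}^2
  =\int_0^\delta2r\,n(r/2)\,dr .
\]
By the claim, the last integral is $o(\delta)$ as $\delta\to0$.  Small positive
values of $\delta$ are therefore impossible, and
Lemma~\ref{lem:almost-periods} applies.
\end{proof}

\subsection{Summable pair potentials}

Let $\mathcal W$ be the Banach space of even continuous functions $u:\R^d\to\R$
with $\|u\|:=\sum_{z\in\Z^d}\sup_{z+D}|u|<\infty$.  H\"older's inequality gives
$\|T_2[g,u]\|_{L^2}\leq C_g\|u\|$ for bounded compactly supported $g$.  Hence
$T_2[g,u]$ and $\sigma_u$ are defined for all $u\in\mathcal W$.

\begin{corollary}\label{cor:summable}
Let $\mu$ be a point process on $\R^d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If for each $u\in\mathcal W$ there is $a>0$ with
$\Var T_2[\chi_{B_R},u]=O(R^{d-a})$, then $\mu$ is a cut-and-project process.
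\item If for each $u\in\mathcal W$ there is $a>0$ with
$\sigma_u(B_\varepsilon)=O(\varepsilon^{2d+a})$, then $\mu$ is periodic.
\end{enumerate}
The exponents and the implied constants may depend on $u$.
\end{corollary}

\begin{proof}
In case (i), $\mathcal W$ is the union over $n\geq1$ of the closed convex
symmetric sets
\[
  \{u:\Var T_2[\chi_{B_R},u]\leq nR^{d-1/n}\text{ for all }R\geq1\}.
\]
By Baire's theorem, one of them contains a ball about the origin.  Since
$\cU_\infty$ is bounded in $\mathcal W$, the process is uniformly
$2$-hyperuniform, and Theorem~\ref{thm:structure} applies.  In case (ii), the
same argument with the continuous seminorms
$u\mapsto\sigma_u(B_\varepsilon)^{1/2}$ gives
$\sS(\varepsilon)=O(\varepsilon^{2d+1/n})$ for some $n$.  Then
Theorem~\ref{thm:periodicity} applies.
\end{proof}

\section{Sharpness}
\label{sec:sharpness}

\subsection{Badly approximable rotations}

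\begin{proof}[Proof of Theorem~\ref{thm:sharpness}\textup{(i)}]
Let $1,\alpha_1,\ldots,\alpha_d$ be a basis of a real number field of degree
$d+1$.  By Perron's theorem \cite[Chapter~II]{Sch80}, there is $b>0$ with
\begin{equation}\label{eq:badly}
  \operatorname{dist}(j\alpha,\Z^d)\geq b|j|^{-1/d}
  \qquad(j\in\Z\setminus\{0\}).
\end{equation}
Take $H=\R/\Z$, $\Gamma=\{(n,\alpha\cdot n):n\in\Z^d\}$ and $W=[0,1/2]$.  The
process $\mu_W$ is Delone.  It has no nonzero period, since no nontrivial
rotation preserves $W$.  The dual lattice consists of the points
$(m-j\alpha,j)$ with $m\in\Z^d$ and $j\in\Z$.

For $h\in\Z^d$, the set $\Lambda\cap(\Lambda-h)$ has the window
$W\cap(W-\alpha\cdot h)$.  Up to a null set this is an arc, so its $j$-th
Fourier coefficient is at most $(\pi|j|)^{-1}$ in modulus.  Let
$\varepsilon<1/2$.  By \eqref{eq:badly}, the set of $j\in\Z$ with
$\operatorname{dist}(j\alpha,\Z^d)\leq\varepsilon$ is
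$(b/2\varepsilon)^d$-separated, and it contains $0$.  By
\eqref{eq:cap-parseval}, the centred first-order spectrum of
$\Lambda\cap(\Lambda-h)$ therefore gives $B_\varepsilon$ mass at most
\[
  \frac2{\pi^2}\sum_{i\geq1}i^{-2}(2\varepsilon/b)^{2d}=O(\varepsilon^{2d}),
\]
uniformly in $h$.

For $u\in\cU_\infty$, the random measure $T_2[\,\cdot\,,u]$ is a linear
combination of translates of boundedly many of these processes, with
coefficients in $[-1,1]$.  Hence $\sS(\varepsilon)=O(\varepsilon^{2d})$.
Uniform $2$-hyperuniformity follows from Lemma~\ref{lem:spectral-to-variance}
with exponent $d$.
\end{proof}

\subsection{Rudin--Shapiro dimers}

Define $r_n\in\{\pm1\}$ by $r_0=1$, $r_{2n}=r_n$ and $r_{2n+1}=(-1)^nr_n$.  For
a finite interval $I$ of nonnegative integers, put
$C_I(j):=\sum_{n\in I}r_nr_{n+j}$.  Bounds on $C_I(j)$ for individual $j$ were
given by Mauduit and S\'ark\"ozy \cite{MS98}.  We need a mean square bound.

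\begin{lemma}\label{lem:rudin-shapiro}
There is a constant $C$ such that, for all $I$ and all $M=2^k$ with $k\geq1$,
\[
  \Big(\sum_{j=1}^MC_I(j)^2\Big)^{1/2}\leq CM\log(2+|I|/M).
\]
\end{lemma}

\begin{proof}
Let $P_0$ and $P_1$ be the two Rudin--Shapiro polynomials of length $M$.  They
satisfy $|P_0|^2+|P_1|^2=2M$ on the unit circle.  By the recursion, the block
$I_m:=[mM,(m+1)M)$ of the sequence carries the coefficients of $r_mP_e$, where
$e$ is the parity of $m$.

If $I'\subset I_m$, then $C_{I'}(1),\ldots,C_{I'}(M)$ are Fourier coefficients
of
\[
  \Big(\sum_{n\in I'}r_n\zeta^{-n}\Big)
  \Big(\sum_{n\in I_m\cup I_{m+1}}r_n\zeta^n\Big),\qquad|\zeta|=1 .
\]
The first factor has $L^2$ norm at most $\sqrt M$, and the second is bounded by
$2\sqrt{2M}$.  So the vector $C_{I'}$ has norm $O(M)$.  After removing at most
four such pieces, we may assume that $I$ is a union of consecutive pairs
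$I_{2m}\cup I_{2m+1}$.

Put $s_m:=r_mr_{m+1}$.  Separating the terms with $n+j\in I_m$ from those with
$n+j\in I_{m+1}$ gives $C_{I_m}=A_e+s_mA'_e$.  Here $A_e$ is the autocorrelation
vector of $P_e$, and $A'_e$ depends only on $e$ and has norm $O(M)$.  The
identity $|P_0|^2+|P_1|^2=2M$ gives $A_0+A_1=0$.

It remains to bound the sums of $s_m$ over the even and over the odd integers in
an interval of length $\ell$.  We have $s_{2m}=(-1)^m$ and
$s_{2m+1}=(-1)^ms_m$.  Thus the even sum is at most one in modulus.  The odd sum
is the difference of an even and an odd sum over an interval of length at most
$\lceil\ell/2\rceil$.  By induction it is $O(\log(2+\ell))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharpness}\textup{(ii)}]
Let $(r_n)_{n\in\Z}$ now be distributed according to an ergodic measure on the
Rudin--Shapiro subshift.  Lemma~\ref{lem:rudin-shapiro} holds for every sequence
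in this subshift.  It shows that the $r_n$ are orthonormal, and hence centred.
Let $v$ be independent and uniform on $[0,2)$, and put
\[
  \Lambda:=\{v+2n+(1+r_n)/2:n\in\Z\}.
\]
This is an ergodic Delone point process.  Its first-order spectrum has the
absolutely continuous part $\frac12\sin^2(\pi\xi)\,d\xi$.  By
\eqref{eq:cap-parseval}, it is not a cut-and-project process.

All separations are integers.  For $j\geq0$, the number of pairs of separation
$2j$, respectively $2j+1$, whose left endpoint is the $n$-th point equals
\[
  \frac{1+r_nr_{n+j}}2,
  \qquad\text{respectively}\qquad
  \frac{2+(r_{n+j}-r_{n+j+1})-r_nr_{n+j}-r_nr_{n+j+1}}4 .
\]
By stationarity, we may compute $\Var N_R(h)$ with the cutoff applied to the
left endpoint.  We then sum these expressions over an interval $I$ of length
$R+O(1)$ which does not depend on $h$.  The linear terms telescope.  What
remains is a constant, an error $O(1)$, and a combination of at most two sums
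$C_I(j)$ with $j\geq1$ and $|2j-|h||\leq1$.  Lemma~\ref{lem:rudin-shapiro} with
$S<M\leq2S$ gives
\[
  \cE_f(R,S)\leq CS+CS^2\log^2(2+R/S).
\]
This implies the stated bound.
\end{proof}

\section{Pair stealthiness and sphere packing}
\label{sec:packing}

For a $k$-stealthy process, let $\st_k(\mu)$ be the supremum of the radii
$\varepsilon$ such that $\sigma^{(k)}_\varphi(B_\varepsilon)=0$ for all
$\varphi$.  Let $\Delta_d$ be the largest density of a packing of equal balls in
$\R^d$, where the packing need not be a lattice packing.

\begin{corollary}\label{cor:packing}
Let $k\geq2$, and let $\mu$ be a $k$-stealthy point process of intensity one.
Then
\[
  \Vol\big(B_{\st_k(\mu)/2}\big)\leq\Delta_d .
\]
Equality holds if and only if $\mu$ is a randomly translated lattice whose dual
lattice has packing density $\Delta_d$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:periodicity}, $\Lambda$ is a random translate of a set
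$\{x_1,\ldots,x_n\}+\Gamma_0$.  Here $\Gamma_0$ has covolume $n$, and the $x_j$
are distinct modulo $\Gamma_0$.  For $s\in\Gamma_0^*$, put
$a_s:=n^{-1}\sum_je^{-2\pi is\cdot x_j}$, and let $\Sigma:=\{s:a_s\neq0\}$.

\step{Separation of the Bragg peaks.}
For smooth even $u$ with compact support, Poisson summation gives
\[
  \sigma_u(\{\xi\})
  =\Big|\sum_{s\in\Gamma_0^*}a_sa_{\xi-s}\,\widehat u(s-\xi/2)\Big|^2,
  \qquad\xi\in\Gamma_0^*\setminus\{0\}.
\]
If $\xi\in\Sigma+\Sigma$, the even tempered measure
$\sum_sa_sa_{\xi-s}\delta_{s-\xi/2}$ is nonzero.  So the right-hand side is
positive for some $u$.  Since $\Sigma=-\Sigma$, Lemma~\ref{lem:k-to-two} shows
that distinct points of $\Sigma$ are at distance at least $\st_k(\mu)$.

\step{Density of the Bragg peaks.}
The lattice $\Gamma_0^*$ has density $n$, and the average of $|a_s|^2$ over it
is $1/n$.  Since $|a_s|\leq1$, the lower density of $\Sigma$ is at least one.
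The balls of radius $\st_k(\mu)/2$ about the points of $\Sigma$ form a packing,
and the inequality follows.

\step{Equality.}
If equality holds, then $\Sigma$ has density one.  Hence
$\chi_\Sigma(s)-|a_s|^2$ has average zero, and the average of $|a_s|^4$ is also
$1/n$.  This says that $x_i+x_j\equiv x_l+x_m$ modulo $\Gamma_0$ has $n^3$
solutions.  Thus the $x_j$ form a coset of a subgroup of $\R^d/\Gamma_0$, and
$\Lambda$ is a translated lattice with dual lattice $\Sigma$.  For such a
process, every $\sigma^{(k)}_\varphi$ is carried by $\Sigma\setminus\{0\}$.
Together with the first step, this shows that $\st_k(\mu)$ is the minimal
distance of $\Sigma$.  Both directions of the equality statement follow.
\end{proof}

By the theorems of Thue, Gauss and Hales \cite{Hal05}, the unique maximizers up
to rotation are the hexagonal lattice for $d=2$ and the body-centred cubic
lattice for $d=3$.  For a gap common to all orders, the maximizers among
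uniformly discrete processes were found in \cite[Corollary~8.4]{Bjo26c}.  For
$k=1$, where nonperiodic competitors exist, the problem was solved in dimensions
$8$ and $24$ by Cohen, Cohn and Viazovska \cite{CCV26}.

\end{document}
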